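\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Non local branching Brownians with selection:\\ the extremes of the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ Brownian particles on $\R$ which branch, possibly non locally, the leftmost particle being removed at each birth. We prove that the limiting free boundary problem has a unique global classical solution, with a smooth edge $\ga_t$, and we find the exact asymptotic size of the largest deviations of the particles from this edge. The natural unit is $\log N/\sqrt{\ka_tN}$, where $\ka_t$ is the flux through the edge. In any compact interval of positive times the $k$-th particle from the left reaches the distance $\sqrt{2/\pi}$ to the right of $\ga_t$. To the left it reaches the distance $(1+k/\pi)/\sqrt{2k}$ if $k\le3$, and $\sqrt{2/\pi}$ if $k\ge4$. We also compute the probability of each deviation on this scale and the time for which it is observed. The results are new also for the $N$-BBM.
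\end{abstract}

\paragraph{Keywords} Free boundary problems. Branching Brownian motion. Brunet-Derrida models. Rigidity. Log-correlated fields.

\section{Introduction}

Brunet and Derrida \cite{BD} introduced particle systems in which a population of fixed size $N$ evolves by reproduction and selection. The position of a particle measures its fitness, and each birth is paid for by the removal of the least fit individual. In the model of Durrett and Remenik \cite{DR} the particles do not move and a child is displaced from its parent according to a law $p$. In the $N$-BBM \cite{Mai,DFPS1} the particles diffuse and a child is born on top of its parent. De Masi, Ferrari, Presutti and Soprano-Loto \cite{DFPS2} combined diffusion with displacement at birth, and theirs is the model studied here.

For large $N$ the density of the population should satisfy
\begin{equation}\label{fbp}
\partial_t\rho=\tfrac12\partial_x^2\rho+p*\rho\quad(x>\ga_t),\qquad
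\rho=0\quad(x\le\ga_t),\qquad\int\rho(t,x)\,dx=1 .
\end{equation}
The unknown curve $\ga_t$, the edge, is the fitness below which an individual is eliminated. In \cite{DFPS2} a limit density is constructed, and it is identified with the classical solution of \eqref{fbp} under the assumption that one exists. Lee \cite{Lee} obtained such a solution for short times. Atar \cite{Atar} characterized the limit through a weak formulation which needs no regularity of the edge.

More is known when the branching is local. Global existence is due to Berestycki, Brunet and Penington \cite{BBP}, and smoothness of the edge follows from the work of Chen, Chadam and Saunders \cite{CCS} on the inverse first passage problem. B\'erard and Fr\'enais \cite{BF} proved that the leftmost particle converges to $\ga_t$ uniformly on compact intervals of positive times, without identifying the size of the error. For the long time behavior, which we do not discuss, see \cite{Mai,BT,BPT}.

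We ask how far the true threshold of selection, the position of the leftmost particle, can be from $\ga_t$. There are two non rigorous predictions for a related model, the Brownian bees of \cite{BBNP}. Siboni, Sasorov and Meerson \cite{SSM} linearized the fluctuating hydrodynamics and found that the edge has logarithmic correlations in time and variance of order $\log N/N$. Sasorov, Vilenkin and Smith \cite{SVS} argued that large outward displacements have an exponential tail, produced by a single particle which escapes.

We prove that both mechanisms are present in our model and that they compete on the scale $\log N/\sqrt N$. This gives the optimal uniform rate of convergence of the edge, with its constant. The log-correlated field alone determines the extremes to the right. To the left, escapes make the extremes larger, and they do so for exactly three particles. An analogous question for the eigenvalues of random Hermitian matrices was answered in \cite{CFLW}, where the extremes are symmetric.

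The first difficulty is the regularity of $\ga_t$ with non local branching, which we obtain for all times from a correlation inequality. The second is that the extremes occur where only a few particles are present, and on events of polynomially small probability. We therefore have to control the system down to the microscopic scale with errors less likely than any power of $N$. For background on particle systems with free boundaries we refer to \cite{CDGP}.

\section{The model}\label{sec:model}

\noindent{\it The process.}
There are $N$ labelled particles $x_1(t),\dots,x_N(t)$, driven by independent standard Brownian motions $B_i$. We write $x_{(1)}\le\dots\le x_{(N)}$ for the ordered positions and $L_t=x_{(1)}(t)$. Each particle, at rate 1, gives birth at its own position plus an independent displacement of law $p$. If the birth takes place at $y>L_{t-}$, the leftmost label jumps to $y$. Otherwise nothing happens. Up to the labels this is the process of \cite{DFPS2}. Since all jumps are to the right,
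\begin{equation}\label{right}
x_i(t)-x_i(s)\ge B_i(t)-B_i(s),\qquad s\le t .
\end{equation}
The natural filtration is denoted by $\FF_t$.

\smallskip\noindent{\it Assumptions.}
The law $p$ is any probability measure with compact support; $p=\delta_0$ gives the $N$-BBM. The initial positions are independent, with a Lipschitz, compactly supported density $\rho_0$ and distribution function $F_0$.

\smallskip\noindent{\it The counting measure.}
We set $\mu^N_t=N^{-1}\sum_i\delta_{x_i(t)}$ and $F^N(t,x)=\mu^N_t((-\infty,x])$.

\smallskip\noindent{\it Conventions.}
We fix $0<t_0<T$ and an integer $k\ge1$. Constants $c,C$ may depend on these, on $p$ and on $\rho_0$, and $N$ is large. We write
\[
\eps=N^{-1/2},\qquad\la=\log N,\qquad\La=\la^{0.51}.
\]
An event holds {\it with overwhelming probability} (w.o.p.) if for every $q$ its complement has probability at most $C_qN^{-q}$, uniformly in its parameters. Polynomially many such events hold simultaneously w.o.p. A prime on a function is a space derivative and $\|\cdot\|$ is the sup norm in space. Finally $G_u$ is the heat semigroup and $g_u(x)=(2\pi u)^{-1/2}e^{-x^2/2u}$ is its kernel.

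\section{Main results}\label{sec:results}

Our main theorem involves two smooth deterministic functions on $(0,\infty)$, the edge $\ga_t$ and the flux $\ka_t\in(0,1]$. They are defined in Theorem \ref{thm:fbp} below. Put
\[
Y_k(t)=\sqrt{\ka_tN}\,\big(x_{(k)}(t)-\ga_t\big).
\]

\begin{theorem}\label{thm:ext}
As $N\to\infty$, in probability,
\[
\sup_{t_0\le t\le T}\frac{Y_k(t)}{\log N}\to\sqrt{\frac2\pi},\qquad
\inf_{t_0\le t\le T}\frac{Y_k(t)}{\log N}\to
\begin{cases}-\dfrac{1+k/\pi}{\sqrt{2k}},&k=1,2,3,\\[3mm]-\sqrt{2/\pi},&k\ge4.\end{cases}
\]
\end{theorem}

For the $N$-BBM one has $\ka_t=1$, so that, in probability,
\[
\sup_{t_0\le t\le T}|L_t-\ga_t|=\Big(\frac{1+1/\pi}{\sqrt2}+o(1)\Big)\frac{\log N}{\sqrt N}.
\]
We do not determine the lower order terms.

The limits in Theorem \ref{thm:ext} are the two roots of $I_k(a)=1$, where
\begin{equation}\label{rate}
I_k(a)=\begin{cases}\pi a^2/2,&a\ge-\sqrt{2k}/\pi,\\ \sqrt{2k}\,|a|-k/\pi,&a<-\sqrt{2k}/\pi .\end{cases}
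\end{equation}
The two branches meet at height $k/\pi$. Hence the linear branch affects the extremes exactly when $k<\pi$. The function $I_k$ describes all the deviations on this scale. For $a\ne0$ let
\[
\mathcal T_k(a)=\{t\in[t_0,T]:\ Y_k(t)/a\ge\log N\}.
\]

\begin{theorem}\label{thm:ld}
Let $a\neq0$.
\begin{enumerate}
\item[(a)] $\PP\big(t\in\mathcal T_k(a)\big)=N^{-I_k(a)+o(1)}$, uniformly in $t\in[t_0,T]$.
\item[(b)] If $I_k(a)<1$, then $\log{\rm Leb}(\mathcal T_k(a))/\log N\to-I_k(a)$ in probability.
\item[(c)] If $I_k(a)>1$, then $\mathcal T_k(a)$ is empty with probability tending to $1$.
\end{enumerate}
\end{theorem}

It remains to define $\ga$ and $\ka$. A {\it classical solution} of \eqref{fbp} on $[0,T]$ is a pair $(\ga,\rho)$ with the following properties. The density $\rho\ge0$ is bounded and continuous on $[0,T]\times\R$, and $\rho(0,\cdot)=\rho_0$. The curve $\ga_t=\inf\{x:\rho(t,x)>0\}$ is $C^1$ on $(0,T]$. For $t>0$, $\rho$ is $C^{1,2}$ in $\{x>\ga_t\}$ and \eqref{fbp} holds.

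\begin{theorem}\label{thm:fbp}
For every $T$ the problem \eqref{fbp} has a unique classical solution. The edge $\ga$ belongs to $C^\infty(0,\infty)$. For $t>0$ the density is $C^{1,2}$ up to the edge, and
\[
\ka_t:=\int_{\ga_t}^\infty(p*\rho)(t,x)\,dx=\tfrac12\rho'(t,\ga_t+)
\]
is positive and smooth.
\end{theorem}

In particular the local solution of \cite{Lee} extends to all times. By \eqref{global} below, $\rho$ is the limit density of \cite{DFPS2}.

The proofs rest on a decomposition $Y_k(t)=\xi_t-R_t$. The first term is a stochastic integral over the past of $t$, with variance close to $\pi^{-1}\log N$. Up to the normalization of the diffusion, this is the constant predicted in \cite{SSM}. The second term is produced just before $t$. Rescale space by $\sqrt{\ka_tN}$ and time by $\ka_tN$. Then $k$ particles escape to a distance $y$ if no removal occurs for a time $u$ and all of them travel that distance. The cost is $u+ky^2/2u$, whose minimum is $\sqrt{2k}\,y$. Correspondingly, for $a>0$,
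\begin{equation}\label{infconv}
I_k(-a)=\min_{0\le b\le a}\big\{\pi b^2/2+\sqrt{2k}\,(a-b)\big\}.
\end{equation}

\medskip\noindent{\bf Outline of the paper.}
Theorem \ref{thm:fbp} is proved in Section \ref{sec:pde}. In Section \ref{sec:bar} we trap $F^N$ between translates of the limit profile. In Section \ref{sec:proof} we state the decomposition of $Y_k$ and deduce Theorems \ref{thm:ext} and \ref{thm:ld}. Its two terms are studied in Sections \ref{sec:gauss} and \ref{sec:micro}. The Appendix collects the martingale estimates.

\section{The deterministic evolution}\label{sec:pde}

\subsection{The distribution function}

As in \cite{BBP}, we work with the integrated equation, which here reads
\begin{equation}\label{obs}
\partial_tF=\tfrac12F''-f\,\one_{F>0},\qquad f:=1-p*F,\qquad F(0,\cdot)=F_0 .
\end{equation}
We often use the following maximum principle. Let a continuous function be bounded above and nonpositive on the parabolic boundary. If it is a distributional subsolution of the heat equation on the set where it is positive, then it is nonpositive.

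\begin{lemma}\label{lem:obs}
Equation \eqref{obs} has a unique continuous distributional solution with values in $[0,1]$. Each $F(t,\cdot)$ is a distribution function, and $F<1$ for $t>0$. The derivatives $\partial_tF$, $\rho:=F'$ and $F''$ are bounded on $[0,T]\times\R$, and $\rho$ is continuous. The set $\Omega=\{t>0,\ F>0\}$ has the form $\{x>\ga_t\}$, with $\ga$ bounded on $(0,T]$. In $\Omega$ both $F$ and $\rho$ are $C^{1,2}$, $\rho>0$, and $\partial_t\rho=\frac12\rho''+p*\rho$.
\end{lemma}

\begin{proof}
Let $H=F-\tilde F$ be the difference of two solutions. On $\{H>0\}$ we have $F>0$, so $(\partial_t-\frac12\partial_x^2)H\le\tilde f-f=p*H$. The maximum principle and Gronwall's lemma give
\[
\|H^+(t)\|\le e^t\|H^+(0)\|,
\]
and uniqueness follows.

For existence, replace $f\one_{F>0}$ by $f^+\min(1,nF^+)$. This Lipschitz equation has solutions $F_n$ with values in $[0,1]$, and the same comparison holds for it. Comparing with translates in space shows that $F_n$ is nondecreasing and Lipschitz in $x$. Since $\|F_n(s)-F_0\|\le Cs$, comparing with translates in time shows that it is Lipschitz in $t$. These bounds are uniform in $n$, and the equation then bounds $F_n''$.

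A subsequential limit $F$ satisfies \eqref{obs} on $\{F>0\}$. It also does so a.e.\ on $\{F=0\}$, where $\partial_tF=F''=0$ a.e. The function $\rho$ is H\"older continuous by interpolation. Moreover
\[
F\le G_tF_0,\qquad 1-F\le e^{t(\frac12\partial_x^2+p*)}(1-F_0).
\]
This gives $F<1$ for $t>0$, the limits at $\pm\infty$ uniformly in $t\le T$, and an upper bound on $\ga$.

Choose $x_1$ to the left of the support of $\rho_0$ so that $F\le\frac12\le f$ on $[0,T]\times(-\infty,x_1]$. On this set the maximum principle gives $F\le\frac12(x-x_1+1)_+^2$. Hence $\ga_t\ge x_1-1$.

Regularity in $\Omega$ follows from the interior Schauder estimates, since $p*F$ and $p*\rho$ are H\"older continuous. Suppose that $\rho(t,x)=0$ at a point of $\Omega$. By the strong maximum principle $\rho(t,\cdot)$ vanishes on $(\ga_t,\infty)$, which is impossible because $F(t,\cdot)$ is a continuous distribution function.
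\end{proof}

\subsection{A bound on the velocity of the edge}

We compare $\partial_tF$ with $\rho$ by representing both along one Brownian path. A representation of this kind was used for optimal stopping boundaries in \cite{DS}. Fix $x_2$ with $F(t,x_2-1)>0$ for all $t\le T$.

\begin{lemma}\label{lem:lip}
We have $|\partial_tF|\le C\rho$ at all points of $\Omega$ with $t_0\le t\le T$ and $x<x_2$. The curve $\ga$ is locally Lipschitz on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\delta=t_0/2$ and let $B$ be a Brownian motion started at $x$. Put
\[
\tau=\inf\{u:F(t-u,B_u)=0\},\qquad\si=\inf\{u:B_u=x_2\},\qquad\theta=\tau\wedge\si\wedge\delta .
\]
We use It\^o's formula for functions with bounded generalized derivatives \cite[Section 2.10]{Kry}.

The function $\rho$ is a nonnegative supersolution of the heat equation in $\Omega$, and $\rho\ge c$ on $[\delta,T]\times\{x_2\}$. Therefore
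\[
\rho(t,x)\ge c\,\PP(\si\le\delta,\ \si<\tau).
\]
The events $\{\si\le\delta\}$ and $\{\tau>\delta\}$ are increasing in the path $B$. Increasing events are positively correlated under Wiener measure \cite{Bar}, so
\[
\PP(\si\le\delta<\tau)\ge\PP(\si\le\delta)\,\PP(\tau>\delta)\ge c\,\PP(\tau>\delta).
\]
Here we used that $\ga$ is bounded below. The last two displays give $\PP(\theta<\tau)\le C\rho(t,x)$.

Next, $f\ge c$ on $[\delta,T]\times(-\infty,x_2]$, and
\[
0\le F(t,x)=\EE F(t-\theta,B_\theta)-\EE\int_0^\theta f(t-u,B_u)\,du\le\PP(\theta<\tau)-c\,\EE\theta .
\]
Thus also $\EE\theta\le C\rho(t,x)$.

For small $\eta$ of either sign let $H(s,\cdot)=F(s,\cdot)-F(s+\eta,\cdot)$. Then $H\le C|\eta|$ everywhere and $H\le0$ outside $\Omega$. In $\Omega$ we have $(\partial_s-\frac12\partial_x^2)H\le p*H\le C|\eta|$. Hence
\[
H(t,x)\le C|\eta|\big(\PP(\theta<\tau)+\EE\theta\big)\le C|\eta|\,\rho(t,x),
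\]
which proves the first claim. It follows that, near the edge, $F(t+\eta,x+C|\eta|)\ge F(t,x)$. So $\ga_{t+\eta}\le\ga_t+C|\eta|$ for both signs of $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fbp}}

From now on a hat denotes the frame of the edge: $\hat v(t,y)=v(t,\ga_t+y)$. Let $G^0_u$ be the heat semigroup on $\R_+$ with Dirichlet condition at $0$. Its kernel is $g_u(y-z)-g_u(y+z)$.

Let $v$ be either $\rho$ or $\partial_tF$, extended by zero outside $\Omega$. By Lemma \ref{lem:lip}, $v$ is continuous for $t>0$. In $\Omega$ it satisfies $\partial_tv=\frac12v''+p*v$ in the sense of distributions. For $\zeta\in C_c^\infty(0,\infty)$ we claim that
\begin{equation}\label{mild}
\zeta\hat v(t)=\int_0^tG^0_{t-s}\big[\dot\ga\,(\zeta\hat v)'+\zeta\,p*\hat v+\dot\zeta\,\hat v\big](s)\,ds .
\end{equation}
Indeed, regard the last two terms in the bracket as a given bounded source. Picard iteration then yields a solution with a bounded space derivative, continuous up to $y=0$. In the original frame its difference with $\zeta v$ is a bounded solution of the heat equation with zero boundary values. So the difference vanishes.

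In $\Omega$ we have $\frac12\rho'=f+\partial_tF$. Hence $\hat\rho'(t,0)=2f(t,\ga_t)=2\ka_t>0$. The level curves $\{F=\eta\}$ have velocity $-\partial_tF/\rho$. Letting $\eta\downarrow0$ and using dominated convergence,
\begin{equation}\label{velocity}
\dot\ga_t=-\big(\widehat{\partial_tF}\big)'(t,0)\big/\hat\rho'(t,0)\qquad\text{for a.e. }t .
\end{equation}

We now bootstrap in time. For $i=0,1$, $j\ge0$ and bounded $u$, the operator $\partial_u^j\partial_y^iG_u^0$ has norm at most $C_ju^{-j-1/2}$ on $L^\infty(\R_+)$. Convolution in time with such a kernel is a fractional integral of order $1/2$. It therefore maps $C^\beta$ into $C^{\beta+\vartheta}$, where we fix an irrational $\vartheta\in(0,\frac12)$, take $\beta\in\vartheta\mathbb N$ and read $C^0$ as $L^\infty$.

Suppose that $\dot\ga$, $\hat v$ and $\hat v'$ are locally $C^\beta$ in time, the last two with values in $L^\infty(\R_+)$, for both choices of $v$. This holds for $\beta=0$. By \eqref{mild}, $\hat v$ and $\hat v'$ are locally $C^{\beta+\vartheta}$, and by \eqref{velocity} so is $\dot\ga$. Thus $\ga$, $\hat\rho$, $\hat\rho'$ and $\ka$ are smooth in time. The equation shows that $\hat\rho''$ is continuous up to $y=0$. This proves existence and regularity.

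Conversely, let $F$ be the distribution function of a classical solution. It is continuous by Scheff\'e's lemma. In $\{x>\ga_t\}$ the distribution $\partial_tF-\frac12F''+f$ has zero space derivative. Translating a test function to $+\infty$, where $F\to1$, shows that it vanishes. Since $F=o(x-\ga_t)$ locally uniformly at the edge, a cutoff near the curve shows that no term is supported on it. So $F$ solves \eqref{obs}, and uniqueness follows from Lemma \ref{lem:obs}. \qed

\medskip
We record that, for $t_0/4\le t\le T$, we have $|\dot\ga_t|+|\dot\ka_t|\le C$, $\ka_t\ge c$ and
\begin{equation}\label{shape}
\hat\rho(t,y)=2\ka_ty+O(y^2),\quad\hat\rho(t,y)\le Cy\quad(y\ge0),\qquad\hat\rho(t,y)\ge cy\quad(0\le y\le1).
\end{equation}

\section{Barriers for the particle system}\label{sec:bar}

\subsection{The equation with noise}

Let $f^N=1-p*F^N$, so that births to the right of $x$ occur at rate $Nf^N(s,x)$. Let $\psi_s(x)$ be a smooth integrable test function. It\^o's formula, applied to its primitive, gives
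\begin{equation}\label{ito}
d\langle F^N,\psi\rangle=\big\langle F^N,\partial_s\psi+\tfrac12\psi''\big\rangle ds-\big\langle f^N\one_{F^N>0},\psi\big\rangle ds-dM(\psi).
\end{equation}
The martingale $M(\psi)$ is the sum of two terms. One is $N^{-1}\sum_i\int\psi(x_i)dB_i$. The other is the compensated sum of $N^{-1}\int_L^y\psi$ over the births at positions $y>L$. Hence the jumps of $M(\psi)$ are at most $\eps^2\|\psi_s\|_{L^1}$, and
\begin{equation}\label{qv}
\frac{d\langle M(\psi)\rangle}{ds}=\eps^2\Big[\langle\mu^N,\psi^2\rangle+\int_{y>L}\Big(\int_L^y\psi\Big)^2(p*\mu^N)(dy)\Big].
\end{equation}
Thus $F^N$ solves \eqref{obs} with an additive noise.

We write $M(\psi)$ also for the terminal value, and set
\[
Q(\psi)=\int\big(\langle\mu^N_s,\psi_s^2\rangle+\|\psi_s\|_{L^1}^2\big)\,ds .
\]
Suppose that $\psi$ is deterministic, $|\psi|\le N^2$ and $\|\psi_s\|_{L^1}\le j$, with $j\ge1$. We show in the Appendix that, w.o.p.,
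\begin{equation}\label{freed}
4|M(\psi)|\le\La\eps\sqrt{Q(\psi)}+j\La^2\eps^2 .
\end{equation}

\subsection{The good set}

Fix a smooth probability density $\chi_1$ supported in $[0,1]$. Let $\chi=\eps^{-1}\chi_1(\cdot/\eps)$ and $\bar v=\chi*v$. Thus $\bar v(x)$ is an average of $v$ over $[x-\eps,x]$. Define
\[
Z_{s_0}(s)=F^N(s)-G_{s-s_0}F^N(s_0)+\int_{s_0}^sG_{s-\si}\big(f^N\one_{F^N>0}\big)(\si)\,d\si .
\]
By \eqref{ito}, $\bar Z_{s_0}(s,x)=-M(\psi)$ for the test function $\psi_\si=(G_{s-\si}\chi)(x-\cdot)$, $\si\in[s_0,s]$. We call $Q(s_0,s,x)$ the corresponding value of $Q$. Let $E=F^N-F$. The {\it good set} is the event in the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:good}
The following hold w.o.p. We have $\|E(0)\|\le\La\eps$. All particles stay in $[-\la^2,\la^2]$ up to time $T$. For all $0\le s_0\le s\le T$ and $x\in\R$,
\begin{equation}\label{noise}
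|\bar Z_{s_0}(s,x)|\le\La\eps\sqrt{Q(s_0,s,x)}+\La^2\eps^2 .
\end{equation}
\end{lemma}

The rest of this section is deterministic.

\subsection{Bounds in the good set}

Let $\tilde F$ be any translate of $F$ in space, and let $H=F^N-\tilde F$. Since $F^N$ is nondecreasing,
\begin{equation}\label{unsmooth}
\bar H(x)-\eps m\le H(x)\le\bar H(x+\eps)+\eps m,\qquad m=\sup_{[x-\eps,x+\eps]}\tilde F' .
\end{equation}
Below $\bar H^\pm$ are the positive and negative parts of $\bar H$.

\begin{lemma}\label{lem:comp}
Let $\Phi$ be a polynomial solution of the heat equation such that $|\bar Z_{s_0}|\le\Phi$ on $[s_0,s]\times\R$. Then
\[
\bar H^\pm(s)\le G_{s-s_0}\big(\bar H^\pm(s_0)\big)+2\Phi(s)+\int_{s_0}^s\|H(\si)\|\,d\si+C\eps\sqrt{s-s_0}.
\]
\end{lemma}

\begin{proof}
Let $\tilde f=1-p*\tilde F$ and $\beta=\tilde f\one_{\tilde F>0}-f^N\one_{F^N>0}$. Put $W(\si)=\int_{s_0}^\si G_{\si-u}\beta(u)\,du$. Then
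\[
\bar H(\si)=G_{\si-s_0}\bar H(s_0)+\bar W(\si)+\bar Z_{s_0}(\si).
\]
As $|\beta|\le1$, we have $\|W'\|\le C\sqrt{s-s_0}$, and so $|W-\bar W|\le\eta:=C\eps\sqrt{s-s_0}$. Consider the continuous function
\[
\Gamma(\si)=G_{\si-s_0}\bar H(s_0)+W(\si)-G_{\si-s_0}\big(\bar H^+(s_0)\big)-\Phi(\si)-\int_{s_0}^\si\|H\|-\eta .
\]
If $F^N(\si,x)=0$, then $\bar F^N(\si,x)=0$, because the average is taken to the left of $x$. At such a point $\bar H\le0$, and hence $\Gamma\le0$. On $\{\Gamma>0\}$ we therefore have $F^N>0$, so that $\beta\le\tilde f-f^N=p*H\le\|H\|$. The maximum principle gives $\Gamma\le0$, which implies the bound on $\bar H^+$. For $\bar H^-$ exchange the roles of $F^N$ and $\tilde F$.
\end{proof}

The test function which defines $Q(s_0,s,x)$ satisfies
\begin{equation}\label{psibound}
|\psi_\si(z)|+\sqrt v\,|\psi_\si'(z)|\le Cv^{-1/2}e^{-(z-x)^2/Cv},\qquad v=s-\si+\eps^2 .
\end{equation}
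So $Q\le C\la$. Lemma \ref{lem:comp} with constant $\Phi$, together with \eqref{unsmooth} and Gronwall's lemma, gives $\|E\|\le C\la^2\eps$ on $[0,T]$. An integration by parts now yields $\langle\mu^N,\psi^2\rangle\le Cv^{-1/2}+C\la^2\eps/v$, whence $Q\le C$. Repeating the argument, we obtain
\begin{equation}\label{global}
\sup_{s\le T}\|E(s)\|\le C\La\eps .
\end{equation}

Near the edge there are few particles and the noise is smaller. Let $\La\eps\le w\le1$ and $0\le s-s_0\le w^2$. Suppose that
\begin{equation}\label{few}
F^N(\si,x)\le C\big(w+(x-x_0)_+\big)^2\qquad\text{on }[s_0,s]\times\R .
\end{equation}
By \eqref{psibound}, $Q(s_0,\si,x)\le C(w+|x-x_0|)^2\log(w/\eps)$. We may then take
\[
\Phi(\si,x)=C\La\eps\sqrt{\log(w/\eps)}\;\big(w^2+(x-x_0)^2+\si-s_0\big)/w .
\]
For $|x-x_0|\le Cw$ this gives
\begin{equation}\label{local}
\bar H^\pm(s,x)\le G_{s-s_0}\big(\bar H^\pm(s_0)\big)(x)+C\La\eps w\sqrt{\log(w/\eps)}+w^2\sup_{[s_0,s]}\|H\| .
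\end{equation}

\subsection{Trapping between translates}

The next proposition converts a vertical error into a much smaller horizontal one. The proof proceeds scale by scale, in the spirit of the improvement of flatness for free boundaries \cite{CS}.

\begin{proposition}\label{prop:trap}
Let $t\in[t_0/2,T]$, $\la^{10}\eps\le r\le1/\la$ and $J=\log(r/\eps)$. Let $\La J\eps\le\ell\le r/J^3$ and $|h|\le\min(r,\ell/r)$. Suppose that the good set occurs and that, for $s\in[t-r^2,t]$,
\begin{equation}\label{hyp}
|\hat F^N(s,h+y)-\hat F(s,y)|\le\ell r/J\quad(y\le r),\qquad\hat F^N(s,h+y)\le Cy^2\quad(y\ge r).
\end{equation}
Let $D=J^2\ell$. Then, for $s\in[t-r^2/2,t]$ and $y\le r$,
\begin{equation}\label{trap}
\hat F(s,y-D)-D^2\le\hat F^N(s,h+y)\le\hat F(s,y+D)+D^2 .
\end{equation}
\end{proposition}

\begin{proof}
Denote by $\mathcal H(w,a,s_*)$ the statement
\[
\hat F(s,y-a)-\ell w\le\hat F^N(s,h+y)\le\hat F(s,y+a)+\ell w\qquad\text{for }s\in[s_*,t],\ y\le r .
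\]
By assumption $\mathcal H(r/J,0,t-r^2)$ holds. We show that, for a large constant $A$,
\begin{equation}\label{step}
\mathcal H(w,a,s_*)\ \Longrightarrow\ \mathcal H(\tfrac23w,\,a+A\ell,\,s_*+w^2)
\end{equation}
whenever $D\le w\le r/J$ and $0\le a\le CJ\ell$. After $O(J)$ steps we reach $w<D$. The accumulated shift is then $O(J\ell)\le D$ and the time lost is at most $2r^2/J^2$. This gives \eqref{trap}.

Fix $s\ge s_*+w^2$. Let $s_0=s-w^2$, $x_0=\ga_s+h$ and $a'=a+A\ell$. Since $a,\ell\le w$, condition \eqref{few} follows from $\mathcal H(w,a,s_*)$ and \eqref{hyp}.

{\it Upper bound.} Take $\tilde F(\si,x)=F(\si,x-h+a')$. We use the coordinates $y=x-\ga_\si-h$ and $z=y+a'$. For $y\le r$,
\[
H\le\ell w-\big[\hat F(\si,z)-\hat F(\si,z-A\ell)\big].
\]
By \eqref{shape} the bracket is at least $cA\ell z$ when $z\ge2A\ell$. Choose $A$ so large that the bracket is at least $\ell w$ for $z\ge w/10$. Then, for $y\le r$ and $\si\in[s_0,s]$,
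\begin{equation}\label{halfline}
H\le\ell w\,\one_{z\le w/10}.
\end{equation}
For $y\ge r$ we have $H\le Cy^2$.

Apply \eqref{local} at a point with $0\le z\le w/10+\eps$. During the time $w^2$ the edge moves by $O(w^2)=o(w)$. So the region $y\le r$ contributes at most $\ell w\big(\frac12+\frac1{10}+o(1)\big)$ to $G_{w^2}(\bar H^+(s_0))$. The region $y\ge r$ contributes at most $Cr^2e^{-cJ^2}=o(\eps^2)$.

The remaining terms are $o(\ell w)$. For the noise this follows from $\ell\ge\La J\eps$. For the last term of \eqref{local} it follows from \eqref{global}, because
\[
w\|H\|\le C(r/J)\big(\La\eps+|h|+J\ell\big)=o(\ell).
\]
The error in \eqref{unsmooth} is $O(\eps w)$. Hence $H(s)\le\frac23\ell w$ for $0\le z\le w/10$. The bound extends to $z\ge w/10$, $y\le r$ by \eqref{halfline}. It extends to $z\le0$ because $\tilde F=0$ there and $F^N$ is monotone.

{\it Lower bound.} Take $\tilde F(\si,x)=F(\si,x-h-a')$ and $z=y-a'$. For $y\le r$ we now have $-H\le\ell w-[\hat F(\si,z+A\ell)-\hat F(\si,z)]$, while $-H\le0$ for $z\le0$. So \eqref{halfline} holds for $-H$. For $y\ge r$ we have $-H\le\tilde F\le Cy^2$. The same estimates give $-H(s)\le\frac23\ell w$ for $y\le r$, and \eqref{step} is proved.
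\end{proof}

\begin{corollary}\label{cor:rigid}
Let $D_0=\la^5\eps$. In the good set, for all $s\in[t_0/2,T]$ and $y\in\R$,
\begin{equation}\label{rigid}
|\hat E(s,y)|\le CD_0(D_0+y_+),\qquad\hat F^N(s,y)\le C(D_0+y_+)^2,\qquad L_s\le\ga_s+CD_0 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{global} the proposition applies with $r=1/\la$, $h=0$ and $\ell=\la^3\eps$. Use \eqref{trap} and \eqref{shape} for $y\le1/\la$, and \eqref{global} for $y\ge1/\la$.
\end{proof}

\section{Proof of Theorems \ref{thm:ext} and \ref{thm:ld}}\label{sec:proof}

From now on we fix
\[
r=\la^{20}\eps,\qquad J=\log(r/\eps)=20\log\la .
\]
The following theorem is proved in Sections \ref{sec:gauss} and \ref{sec:micro}. All its bounds are uniform in $t\in[t_0,T]$, and the terms $o(1)$ are deterministic.

\begin{theorem}\label{thm:dec}
For each $t\in[t_0,T]$ there is a martingale $\xi^t_s$, $t_0/2\le s\le t-2r^2$, started from $0$ and with terminal value $\xi_t$, which has the following properties.
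\begin{enumerate}
\item[(i)] Its jumps occur at birth times and are $o(1)$. Almost surely, for $s\le s'$,
\[
\Big|\langle\xi^t\rangle_{s'}-\langle\xi^t\rangle_s-\frac1\pi\log\frac{t-s}{t-s'}\Big|\le C .
\]
\item[(ii)] $R_t:=\xi_t-Y_k(t)\ge-\la^{0.6}$ w.o.p.
\item[(iii)] For every $y>0$, w.o.p., $\PP(R_t\ge y\la\mid\FF_{t-r^2})=N^{-\sqrt{2k}\,y+o(1)}$.
\end{enumerate}
\end{theorem}

By (i) and Lemma \ref{lem:tails},
\begin{equation}\label{xitail}
\PP(\pm\xi_t\ge b\la)=N^{-\pi b^2/2+o(1)},\qquad b>0 .
\end{equation}
We also need to count the times at which $\xi_t$ is large. For this we use the multiscale second moment method of Kistler \cite{Kis}. The martingale structure takes the place of independence.

\begin{lemma}\label{lem:thick}
Let $b>0$ with $\pi b^2/2<1$, and let $\delta>0$. For $K$ large enough, with probability tending to $1$, the grid $\mathbb T=[t_0,T]\cap N^{-1+1/K}\mathbb Z$ contains at least $N^{1-\pi b^2/2-\delta}$ points with $\xi_t\ge b\la$. The same holds for $-\xi_t$.
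\end{lemma}

\begin{proof}
Take $b'>b$ close to $b$, with $i:=\pi b'^2/2<1$. Put $\tau_l=N^{-l/K}$. For $1\le l\le K-2$ let $A_l(t)$ be the event that $\xi^t$ increases by at least $b'\la/K$ between the times $t-\tau_l$ and $t-\tau_{l+1}$. By Lemma \ref{lem:tails},
\[
\PP\big(A_l(t)\mid\FF_{t-\tau_l}\big)=N^{-i/K+o(1)}.
\]
Let $A(t)=\bigcap_lA_l(t)$. Consider a block of time of length $2\tau_1$. Let $X$ be the number of $t\in\mathbb T$ in its second half for which $A(t)$ occurs. Conditionally on the past of the block, $X$ has mean $m=N^{(1-i)(K-2)/K+o(1)}$.

Let $t<t'$ be two such grid points with $\tau_j\le t'-t\le\tau_{j-1}$, where $2\le j\le K-1$. The events $A_l(t')$ with $l\ge j$ concern increments after time $t$. Hence
\[
\PP(A(t')\mid\FF_t)\le N^{-i(K-1-j)/K+o(1)}.
\]
Given $t$ and $j$, there are at most $N^{(K-j)/K}$ choices of $t'$. The product of these two bounds is at most $mN^{i/K+o(1)}$. So the conditional second moment of $X$ is at most $m^2N^{i/K+o(1)}$.

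By the Paley--Zygmund inequality, $X\ge m/2$ with conditional probability at least $N^{-i/K-o(1)}$. There are $cN^{1/K}$ disjoint blocks and $i<1$. With probability tending to 1, at least one of them has $X\ge m/2$.

The part of $\xi_t$ which does not enter $A(t)$ has quadratic variation $(2/(\pi K)+o(1))\la$. It exceeds $2\la/\sqrt K$ in absolute value with probability at most $N^{-\pi+o(1)}$. With probability tending to 1 this happens at no point of $\mathbb T$. On $A(t)$ we then have $\xi_t\ge\big(b'(1-2/K)-2/\sqrt K\big)\la$. Choose first $b'$ and then $K$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:ld}} (assuming Theorem \ref{thm:dec}).

(a) Let $a>0$. The upper bound for $\PP(Y_k(t)\ge a\la)$ follows from (ii) and \eqref{xitail}. For the lower bound we require $\xi_t\ge(a+\delta)\la$ and $R_t\le\delta\la$, use (iii), and let $\delta\to0$.

Now consider $\{Y_k(t)\le-a\la\}=\{-\xi_t+R_t\ge a\la\}$. Since $\xi_t$ is $\FF_{t-r^2}$-measurable, for $b\ge0$ and $y>0$ we have
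\[
\PP(-\xi_t\ge b\la,\ R_t\ge y\la)\le N^{-\pi b^2/2-\sqrt{2k}\,y+o(1)},
\]
with equality when $b>0$. Divide the range $[0,a]$ of $-\xi_t/\la$ into intervals of length $\delta$. The values below $0$ are covered by (iii) and those above $a$ by \eqref{xitail}. Letting $\delta\to0$, we get the exponent \eqref{infconv} as an upper bound. The lower bound follows by taking $b=\min(a,\sqrt{2k}/\pi)$ and $y=a-b+\delta$.

(c) W.o.p.\ no $B_i$ oscillates by more than $\la^{0.6}\eps$ in a time $1/N$. By \eqref{right} and Lemma \ref{lem:good} it follows that, w.o.p.,
\begin{equation}\label{onesided}
Y_k(s')\ge Y_k(s)-\la^{0.7}\qquad\text{whenever }t_0\le s\le s'\le T,\ s'-s\le1/N .
\end{equation}
It therefore suffices to control $Y_k$ on a grid of $O(N)$ points. For this we use (a) and a union bound.

(b) The upper bound on the measure follows from (a) and Markov's inequality. For the lower bound fix a small $\delta>0$, and define a {\it success} at $t\in\mathbb T$ as follows.
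\begin{itemize}
\item If $a>0$: $\xi_t\ge b\la$ and $R_t\le\delta\la$, where $b=a+2\delta$.
\item If $a<0$: $-\xi_t\ge b\la$ and $R_t\ge(|a|-b+\delta)\la$, where $b=\min(|a|,\sqrt{2k}/\pi)$.
\end{itemize}
In both cases $\pi b^2/2<1$. By Lemma \ref{lem:thick} and (iii), the conditional probabilities of success given $\FF_{t-r^2}$ add up to at least $N^{1-I_k(a)-C\delta}$, with probability tending to 1.

The spacing of $\mathbb T$ exceeds $r^2$, so each outcome is known at the next conditioning time. By \eqref{count} the number of successes is at least $\frac12N^{1-I_k(a)-C\delta}$ with probability tending to 1. By \eqref{onesided}, a success at $t$ puts $[t,t+1/N]\cap[t_0,T]$ in $\mathcal T_k(a)$ if $a>0$, and $[t-1/N,t]\cap[t_0,T]$ if $a<0$. These intervals are disjoint, and $\delta$ is arbitrary. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:ext}.}
By (b) and (c), the supremum and the infimum converge to the positive and the negative root of $I_k(a)=1$. The negative root lies on the linear branch of \eqref{rate} if and only if $k<\pi$. \qed

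\section{The log-correlated part}\label{sec:gauss}

Fix $t\in[t_0,T]$ and let $t'=t-r^2$. We use the Dirichlet kernel and its derivative at the boundary,
\[
G^0_u(y,z)=g_u(z-y)-g_u(z+y),\qquad\partial_yG^0_u(0,z)=\frac{2z}u\,g_u(z)=:\varphi_u(z),\qquad z\ge0 .
\]
Define the test function $\phi$ and the shift $h$ by
\[
\hat\phi(s,z)=\varphi_{t'-s}(z)\,\one_{z>0}\quad(t_0/2\le s\le t'-r^2),\qquad h=\frac{M(\phi)}{2\ka_t},
\]
with $\phi=0$ at all other times. We will see that $\ga_t+h$ is the position of the edge on the microscopic scale.

\subsection{The quadratic variation}

Let $u=t'-s\ge r^2$, and suppose that \eqref{global} and \eqref{rigid} hold at time $s$. By \eqref{shape} and an integration by parts,
\[
\langle\mu^N_s,\phi_s^2\rangle=\int_0^\infty\varphi_u^2\,\hat\rho-\int_0^\infty(\varphi_u^2)'\hat E
=\frac{2\ka_t}{\pi u}\Big(1+O\big(\sqrt u+D_0/\sqrt u\big)\Big).
\]
The second term in the bracket of \eqref{qv} equals
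\[
\int_L^\infty2\phi(x)\Big(\int_L^x\phi\Big)f^N(x)\,dx .
\]
We have $\hat f^N(s,z)=\ka_t+O(u+z+D_0)$ for $z\ge0$, $L_s\le\ga_s+CD_0$, and $\int_0^\infty\varphi_u=\sqrt{2/(\pi u)}$. So this term has the same asymptotic expansion as the first one. The equality of the two contributions was noticed for the Brownian bees in \cite{SSM}. Altogether
\begin{equation}\label{qvphi}
\frac{d\langle M(\phi)\rangle}{ds}=\frac{4\ka_t\eps^2}{\pi u}\Big(1+O\big(\sqrt u+D_0/\sqrt u\big)\Big).
\end{equation}

Let $\zeta$ be the first time after $t_0/2$ at which the bound in \eqref{global} or one of those in \eqref{rigid} fails. W.o.p.\ this does not happen before $T$. Define
\[
d\xi^t_s=\frac{dM(\phi)}{2\eps\sqrt{\ka_t}}\quad(s\le\zeta),\qquad
d\xi^t_s=\frac{dB_1(s)}{\sqrt{\pi(t'-s)}}\quad(s>\zeta).
\]
The jumps of $\xi^t$ are at most $C\eps/r$. The errors in \eqref{qvphi} have a bounded integral against $du/u$ on $[r^2,T]$. This proves Theorem \ref{thm:dec}(i). Moreover, by \eqref{freed}, w.o.p.
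\begin{equation}\label{hxi}
\xi_t=\sqrt{\ka_t}\,h/\eps,\qquad|h|\le D_0 .
\end{equation}

\subsection{Linearization}

\begin{lemma}\label{lem:lin}
W.o.p., $|\hat E(t',y)+y_+M(\phi)|\le C\La J^2\eps r$ for all $y\le Jr$.
\end{lemma}

\begin{proof}
For $y\le\eps$ the claim follows from \eqref{rigid} and \eqref{hxi}, because $D_0^2\le\eps r$. In the remaining range, $\hat F$ and $yM(\phi)$ vary by at most $CJr\eps$ over a distance $\eps$. Since $F^N$ is monotone, it suffices to prove the bound for $\chi*\hat E$ at the points $y\in\eps\mathbb Z\cap[\eps,2Jr]$.

Fix such a point. For $s\in[t_0/2,t']$ let $u=t'-s$ and $v=u+\eps^2$, and set
\[
\hat\psi(s,z)=\one_{z>0}\int\chi(y-y')\,G^0_u(y',z)\,dy' .
\]
The explicit kernel gives, for $z\ge0$ and $i=0,1$,
\begin{equation}\label{dirbound}
|\partial_z^i\hat\psi|\le Cv^{-(1+i)/2}\min\big(1,y/\sqrt v\big)\,e^{-(z-y)^2/Cv}.
\end{equation}
The primitive of $\psi$ is $C^1$ with a bounded second derivative, so \eqref{ito} still applies. The corner of $\psi$ at the edge produces a boundary term. Subtracting the same identity for $F$, we get
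\begin{align*}
(\chi*\hat E)(t',y)={}&\langle\hat E,\hat\psi\rangle\big|_{s=t_0/2}
+\int_{t_0/2}^{t'}\Big[\langle p*\hat E,\hat\psi\rangle-\dot\ga_s\langle\hat E,\hat\psi'\rangle\Big]ds\\
&+\int_{t_0/2}^{t'}\Big[\tfrac12\hat\psi'(s,0+)\hat E(s,0)+\int_{\ga_s}^{L_s\vee\ga_s}f^N\psi\Big]ds-M(\psi).
\end{align*}
We bound the terms in the good set.

By \eqref{global} and \eqref{dirbound}, the initial term and the term with $p*\hat E$ are at most $C\La\eps y$.

In the term with $\dot\ga$, the times with $u\ge\la^{-10}$ contribute at most $C\La\eps yJ$, again by \eqref{global}. By \eqref{rigid} the other times contribute at most
\[
CD_0\,y\int_0^{\la^{-10}}\big(D_0+y+\sqrt v\big)\frac{du}v\le C\eps y .
\]

By \eqref{rigid}, the two boundary terms are at most $CD_0^2\int du/v\le C\la D_0^2\le\eps r$.

It remains to compare $M(\psi)$ with $yM(\phi)$. For $u\ge(Jr)^2$, Taylor's formula gives
\[
|\hat\psi-y\hat\phi|\le C\big(y^2u^{-3/2}+\eps u^{-1}\big)e^{-z^2/Cu}.
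\]
By \eqref{rigid} these times contribute at most $C\int(y^4u^{-2}+\eps^2u^{-1})\,du\le CJ^2r^2$ to $Q(\psi-y\phi)$. For $u\le(Jr)^2$ we bound the two functions separately. Each contributes at most $C(Jr)^2\int du/v\le CJ^3r^2$. Finally $\|\psi_s-y\phi_s\|_{L^1}\le CJ$. By \eqref{freed}, $|M(\psi)-yM(\phi)|\le C\La J^2\eps r$ w.o.p.
\end{proof}

\subsection{The edge on the microscopic scale}

\begin{proposition}\label{prop:micro}
Let $D=\la^{0.55}\eps$. W.o.p., for all $s\in[t-r^2/2,t]$,
\[
\#\{i:\ x_i(s)\le\ga_s+h-D\}\le\la^{1.1},\qquad x_{(k)}(s)\le\ga_s+h+CD .
\]
\end{proposition}

\begin{proof}
Let $H(s,x)=F^N(s,x)-F(s,x-h)$. By \eqref{shape} and \eqref{hxi}, for $y\le Jr$,
\[
\hat F(t',y)-\hat F(t',y-h)=2\ka_th\,y_++O(\eps r).
\]
Since $2\ka_th=M(\phi)$, Lemma \ref{lem:lin} gives $|\hat H(t',y)|\le C\La J^2\eps r$ for $y\le Jr$. For $y\ge Jr$ we have $|\hat H|\le Cy^2$ by \eqref{rigid}.

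By \eqref{rigid}, condition \eqref{few} holds on $[t',t]$ with $w=r$ and $x_0=\ga_t$. Also $\|H\|\le CD_0$. So \eqref{local} and \eqref{unsmooth} give
\[
|\hat H(s,y)|\le C\La J^2\eps r\qquad\text{for }s\in[t',t],\ |y|\le3r .
\]
For $y\le-3r$ this bound follows directly from \eqref{rigid}.

Thus \eqref{hyp} holds with $\ell=\La J^4\eps$. Proposition \ref{prop:trap} is deterministic, so it applies to the random shift $h$. Since $J^2\ell\le\la^{0.55}\eps$, we obtain \eqref{trap} with the present value of $D$. Take $y=-D$ for the first claim, and take $y$ equal to a large multiple of $D$ for the second.
\end{proof}

The second inequality and \eqref{hxi} prove Theorem \ref{thm:dec}(ii).

\section{The escape of the leftmost particles}\label{sec:micro}

It remains to prove Theorem \ref{thm:dec}(iii). In this section we measure lengths in units of $\eps$ and times in units of $\eps^2$. The $B_i$ remain standard Brownian motions, births occur at total rate 1, and
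\[
r=\la^{20},\qquad D=\la^{0.55},\qquad|h|\le\la^5 .
\]
By \eqref{hxi} it suffices to show that w.o.p., locally uniformly in $y>0$,
\begin{equation}\label{escape}
\PP\big(x_{(k)}(t)\le\ga_t+h-y\la\ \big|\ \FF_{t'}\big)=N^{-\sqrt{2k\ka_t}\,y+o(1)}.
\end{equation}
Note that $h$ is $\FF_{t'}$-measurable. By Markov's inequality, the complement of an event which holds w.o.p.\ has, w.o.p., conditional probability smaller than any fixed power of $N$. Such complements can therefore be discarded in \eqref{escape}.

\subsection{Few particles escape}

We work in the window $\mathcal W=[t-\la^2,t]$, in which $\ga$ moves by $o(1)$. Put
\[
b=\ga_t+h-2D,\qquad b'=b-2\la^{0.9},\qquad u_0=\la^{1.2}.
\]
A label is {\it near} if it lies to the left of $\ga_t+2r$ at the start of $\mathcal W$. It is {\it fast} if its Brownian motion oscillates by at least $\la^{0.9}$ in some subinterval of $\mathcal W$ of length $u_0$. A birth is {\it useful} if it takes place to the right of $\ga_t+2r$. The following hold w.o.p.
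\begin{enumerate}
\item At each time of $\mathcal W$ at most $\la^{1.1}$ labels are to the left of $b$. This is Proposition \ref{prop:micro}.
\item No $B_i$ oscillates by more than $\la^2$ in $\mathcal W$, or by more than $\la^{0.6}$ in a unit of time.
\item There are at most $C\la^{40}$ near labels, by \eqref{rigid}. At most $\la^{0.5}$ of them are fast. Indeed, given the past of $\mathcal W$, the labels are fast independently, each with probability at most $e^{-c\la^{0.6}}$. So the probability that more than $\la^{0.5}$ near labels are fast is at most $e^{-c\la^{1.1}}$.
\item In $\mathcal W$ the useful births have intensity $\iota_s=\ka_t+o(1)$, by \eqref{global}. By \eqref{count}, every subinterval of length $u_0$ contains at least $cu_0$ of them.
\end{enumerate}
By \eqref{right} and 2, a label which is not near stays to the right of $b$ throughout $\mathcal W$. So does a label after it has been moved by a useful birth.

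We claim that
\begin{equation}\label{nostay}
\text{no label stays to the left of $b-\la^{0.9}$ during a subinterval of length $u_0$.}
\end{equation}
Otherwise each useful birth in that subinterval would move a label lying to the left of $b-\la^{0.9}$, and these labels would be distinct. Each of them either was to the left of $b$ at the start of the subinterval, or is near and fast. There are at most $\la^{1.1}+\la^{0.5}$ such labels, which contradicts 4.

Now let $s\in[t-\la^2/2,t]$. By \eqref{nostay}, every label was at or to the right of $b-\la^{0.9}$ at some time in $[s-u_0,s]$. This has two consequences. First, by 2,
\begin{equation}\label{notfar}
L_s\ge\ga_t-r .
\end{equation}
Second, a label which is to the left of $b'$ at time $s$ is near and fast. Hence
\begin{equation}\label{shield}
\text{in $[t-\la^2/2,t]$ at most $\la^{0.5}$ useful births occur while $L<b'$.}
\end{equation}

\subsection{Upper bound}

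Suppose that $k$ labels $i_1,\dots,i_k$ are at or to the left of $b'-y\la$ at time $t$. They are near. For each $j$ consider the last time at which label $i_j$ was at or to the right of $b'$. By \eqref{nostay} this time is at least $t-u_0$. Round it up to a point $s_j\in t-\mathbb N$, and let $s_*=\min_js_j$. By \eqref{right}, 2 and \eqref{shield},
\begin{equation}\label{cost}
B_{i_j}(t)-B_{i_j}(s_j)\le-y\la+\la^{0.6}\quad(1\le j\le k),\qquad\mathcal N\le\la^{0.5},
\end{equation}
where $\mathcal N$ is the number of useful births in $(s_*,t]$.

Given the past of $\mathcal W$, there are at most $\la^C$ choices of the labels and of the times $s_j$. Fix one choice, and let $\theta>0$. The exponential martingales of the Brownian motions and of the useful births have no covariation. So the variable
\[
\exp\Big\{-\theta\sum_j\big[B_{i_j}(t)-B_{i_j}(s_j)\big]-\frac{\theta^2}2\sum_j(t-s_j)
-\mathcal N\log\la+\Big(1-\frac1\la\Big)\int_{s_*}^t\iota_s\,ds\Big\}
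\]
has conditional mean at most 1.

Choose a deterministic $\theta=\sqrt{2\ka_t/k}-o(1)$ such that $k\theta^2/2\le(1-1/\la)\iota_s$ on the event 4. Then the last term in the exponent dominates the second one. On the event \eqref{cost} the variable is therefore at least
\[
\exp\big\{k\theta(y\la-\la^{0.6})-\la^{0.5}\log\la\big\}=N^{\sqrt{2k\ka_t}\,y-o(1)}.
\]
Since $b'=\ga_t+h-o(\la)$, Markov's inequality and a union bound give the upper bound in \eqref{escape}.

\subsection{Lower bound}

Let $u=y\la\sqrt{k/(2\ka_t)}$ and $s=t-u$. We condition on $\FF_s$. W.o.p.\ the bounds \eqref{global} and \eqref{notfar} hold at time $s$, and $x_{(k)}(s)\le\ga_t+h+CD$.

Require that in $[s,t]$ the Brownian motions of the $k$ leftmost labels each decrease by at least $y\la+CD$, and that no $B_i$ oscillates by more than $\la^2$. This has probability
\[
\exp\{-ky^2\la^2/(2u)-o(\la)\}.
\]
Given such Brownian paths, follow the evolution without jumps. The leftmost particle stays to the right of $\ga_t-r-\la^2$, and every particle stays within $\la^2$ of its position at time $s$. So the rate of jumps is at most $f^N(s,\ga_t-2r)=\ka_t+o(1)$. With conditional probability at least $e^{-(\ka_t+o(1))u}$ there is no jump in $[s,t]$.

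In that case $x_{(k)}(t)\le\ga_t+h-y\la$. Since
\[
\ka_tu+ky^2\la^2/(2u)=\sqrt{2k\ka_t}\,y\la,
\]
the lower bound in \eqref{escape} follows. This completes the proof of Theorem \ref{thm:dec}. \qed

\appendix
\section{Probability estimates}

Let $\mathcal N$ be a counting process, in discrete or continuous time, with compensator $A$. For $\beta>0$ the process $\exp\{-\beta\mathcal N+(1-e^{-\beta})A\}$ is a supermartingale. Taking $\beta=1$ gives
\begin{equation}\label{count}
\PP(\mathcal N\le S/2,\ A\ge S)\le e^{-S/8}.
\end{equation}

\noindent{\bf Proof of \eqref{freed}.}
For a martingale $M$ started from 0, with jumps bounded by $d$, Freedman's inequality \cite{Fre} in its continuous time form \cite{vdG} states that
\[
\PP\big(|M|\ge a,\ \langle M\rangle\le v\big)\le2\exp\big\{-a^2/(2v+2da)\big\}.
\]
Here $d=j\eps^2$ and $\langle M(\psi)\rangle\le\eps^2Q(\psi)$. Divide the range of $Q(\psi)$ into $[0,j^2\eps^2]$ and $O(\la)$ dyadic intervals. On each of them \eqref{freed} fails with probability at most $2e^{-c\La^2}$, and $\La^2=\la^{1.02}$. \qed

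\medskip\noindent{\bf Proof of Lemma \ref{lem:good}.}
The bound on $E(0)$ follows from the Dvoretzky--Kiefer--Wolfowitz inequality $\PP(\|E(0)\|>a)\le Ce^{-2Na^2}$.

The particles form a subset of the branching process without removals. The expected number of lines of descent of that process which leave $[-\la^2,\la^2]$ before time $T$ is at most
\[
Ne^T\,\PP\Big(\sup_{s\le T}|X_s|\ge\la^2\Big)\le CNe^{-\la^2},
\]
where $X$ is a Brownian motion with jumps of law $p$ at rate 1, started from $\rho_0$. When the particles stay in this interval, the definition of $Z$ gives $|\bar Z_{s_0}(s,x)|\le e^{-N}$ for $|x|\ge N$.

For $|x|\le N$, apply \eqref{freed} with $j=1$ at all points $(s_0,s,x)$ of a grid of mesh $N^{-10}$. W.o.p.\ each time interval of the grid contains at most $\la$ births, and in it no $B_i$ oscillates by more than $N^{-4}$. Within such an interval $\bar F^N$ then changes by at most $C\la\eps^2$. The remaining dependence of $\bar Z$ and $Q$ on $(s_0,s,x)$ is Lipschitz, with constant at most $CN^3$. Since $\la=o(\La^2)$, the bound \eqref{noise} extends from the grid to all points. \qed

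\begin{lemma}\label{lem:tails}
Let $X$ be the terminal value of a martingale started from $0$ at time $s$. Suppose that its jumps occur at birth times and are $o(1)$, and that $\langle X\rangle=(v+o(1))\la$ almost surely, where $v>0$ and the errors are deterministic. Then, for $a>0$ and uniformly in the conditioning,
\[
\PP(\pm X\ge a\la\mid\FF_s)=N^{-a^2/(2v)+o(1)}.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in\R$. The compensator of the jumps is continuous in time, and $e^{\theta z}-1-\theta z=\frac12\theta^2z^2(1+o(1))$ for jumps $z$ of size $o(1)$. So the exponential compensator of $\theta X$ equals $\frac12\theta^2\langle X\rangle(1+o(1))$. It is bounded for each $N$, and the associated exponential martingale has mean 1. Therefore
\[
\EE(e^{\theta X}\mid\FF_s)=N^{\theta^2v/2+o(1)}\qquad\text{for every }\theta\in\R .
\]
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $X/\la$ satisfies a large deviation principle with speed $\la$ and rate $a^2/(2v)$. This applies along any sequence of conditional laws, which gives the uniformity.
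\end{proof}

\end{document}
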